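\documentclass[twocolumn,amsmath,amssymb,prb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Teff}{T_\text{eff}}
\newcommand{\eF}{\varepsilon_\text{F}}
\newcommand{\gF}{g_\text{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\const}{\mathrm{const}}
\begin{document}

\title{Failure of the single effective temperature for degenerate hopping carriers in a Gaussian DOS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The energy distribution and the mobility of hopping carriers in an electric field $F$ are commonly described by one effective temperature. It is taken to depend on the field through $eFa$, where $a$ is the localization length, and not to depend on the carrier concentration. We prove that this description fails in the variable-range hopping regime of a three-dimensional system with a Gaussian density of states $g$. At $T=0$ the energy distribution has $k\Teff\ge0.034\,[(eF)^3/g(\eF)]^{1/4}$, where $\eF$ is the Fermi level. This bound does not contain $a$, grows as the concentration is lowered, and exceeds $eFa$ by an unbounded factor. A similar bound holds at any fixed ratio $kT/eFa$, and the same scale limits the decay of the tails of the distribution. The mobility, in contrast, corresponds to a temperature of at most order $\max(T,eFa/k)$. The bounds on the distribution and on the current hold for the nonlinear balance equations and for the exact many-particle dynamics, with and without space-energy correlations.
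\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Charge carriers in organic disordered semiconductors move by hopping between localized states, and at low temperatures their mobility depends very strongly on the electric field. In the usual model the states have concentration $N$ and a Gaussian density of states (DOS),\cite{Bassler}
\begin{equation}
\label{eq-dos}
g(\varepsilon)=\frac{N}{\sigma\sqrt{2\pi}}\exp\left(-\frac{\varepsilon^2}{2\sigma^2}\right).
\end{equation}
Shklovskii\cite{Shklovskii} observed that a carrier gains the energy $eFz$ by tunneling a distance $z$ along the field, at a rate proportional to $\exp(-2z/a)$. The field therefore acts like a temperature $eFa/2k$. Numerical work on exponential band tails\cite{Marianer,Cleve} led to the law
\begin{equation}
\label{eq-law}
\Teff=\left[T^\beta+\left(\gamma\frac{eFa}{k}\right)^\beta\right]^{1/\beta}
\end{equation}
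with $\beta=2$ and $\gamma$ of order unity.

Jansson, Baranovskii, Gebhard and \"Osterbacka\cite{Jansson} carried this law over to the Gaussian DOS. They solved the nonlinear balance equations numerically and found a Fermi--Dirac distribution with $\beta=1.54\pm0.2$ and $\gamma=0.64\pm0.2$. They concluded that $\Teff$ is independent of the carrier concentration, that it also determines the mobility, and that the concept survives space-energy correlations. Nenashev et al.\cite{Nenashev} later supported the law with an integral equation from which $N$ drops out and in which the field appears only as $eFa$. That equation assumes that sites of equal energy are equally occupied. Proportionality to $eFa$ is still the usual description of both the distribution and the conductivity in three dimensions.\cite{Review}

Two numerical studies point the other way. Juri\'c et al.\cite{Juric} showed that sites of equal energy have widely different occupations, and that ignoring this can overestimate the mobility by orders of magnitude. Closest to the present work, Kinkhabwala et al.\cite{Kinkhabwala} simulated a two-dimensional system with a constant DOS and found $\Teff\propto F^{2/3}$. They explained this by the estimate $k\Teff\sim eFr$, with $r$ the hopping length. The scale $F^{3/4}$ that appears below is the three-dimensional counterpart of their estimate. To our knowledge, neither this estimate nor the failure of Eq.~(\ref{eq-law}) has been derived from the hopping equations.

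The question is thus whether the conclusions of Ref.~\onlinecite{Jansson} persist at low temperatures and in large samples. We prove that they do not. At any fixed concentration and any fixed ratio $kT/eFa$, the true effective temperature exceeds Eq.~(\ref{eq-law}) by a factor that diverges as $F\to0$, whatever $\beta$ and $\gamma$ are. For a suitable concentration it is at least of order $\sigma/[k\sqrt{\ln(\sigma/eFa)}]$, so that it hardly decreases with the field at all. The mobility does not follow this temperature. The proofs use no closure assumption for the occupations.

Section~\ref{sec-method} defines the model and gives two lemmas. Section~\ref{sec-gdm} treats the energy distribution, its concentration dependence and the mobility for uncorrelated site energies. Section~\ref{sec-cdm} extends the results to correlated energies, and Sec.~\ref{sec-concl} concludes.

\section{Analytical method}
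\label{sec-method}

We set $e=k=1$ and measure rates in units of the attempt frequency. The sites form a Poisson process with intensity $g(\varepsilon)\,d^3r\,d\varepsilon$ in a periodic cube of volume $V=L^3$. Let $r_{ij}$ be the length of the shortest displacement from site $i$ to site $j$, and $z_{ij}$ its component along the electric force. The hop $i\to j$ changes the total energy by $E_{ij}=\varepsilon_j-\varepsilon_i-Fz_{ij}$ and has the Miller--Abrahams rate
\begin{equation}
\Gamma_{ij}=\exp\left[-\frac{2r_{ij}}{a}-\frac{\max(E_{ij},0)}{T}\right].
\end{equation}
At $T=0$, hops with $E_{ij}>0$ are forbidden.

A steady state, with site occupations $p_i$, satisfies
\begin{equation}
\label{eq-balance}
\sum_j\Gamma_{ij}q_{ij}=\sum_j\Gamma_{ji}q_{ji}.
\end{equation}
For the balance equations used in Ref.~\onlinecite{Jansson}, $q_{ij}=p_i(1-p_j)$. For the exact dynamics with at most one carrier per site, $q_{ij}$ is the stationary probability that $i$ is occupied and $j$ is empty. In both cases
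\begin{equation}
\label{eq-q}
0\le q_{ij}\le1,\quad q_{ij}\ge p_i-p_j,\quad q_{ik}\le q_{ij}+q_{jk}.
\end{equation}
Our bounds hold for every steady state of either kind.

Angle brackets denote the disorder average. The carrier concentration $c$ and the Fermi level $\eF$ are defined by
\begin{equation}
\frac1V\Big\langle\sum_ip_i\Big\rangle=cN=\int_{-\infty}^{\eF}g\,d\varepsilon ,
\end{equation}
and we write $\gF=g(\eF)$. The map $p\to1-p$, $\varepsilon\to-\varepsilon$, $z\to-z$ is a symmetry, so we take $c\le1/2$ and $\eF\le0$.

Put $v_i=p_i$ for $\varepsilon_i>\eF$ and $v_i=1-p_i$ otherwise. The energy density above the ground state is
\begin{equation}
\label{eq-U}
U=\frac1V\Big\langle\sum_i|\varepsilon_i-\eF|\,v_i\Big\rangle .
\end{equation}
We define $\Teff$ as the temperature of the Fermi--Dirac distribution with the same $c$ and $U$, and set $\Teff=\infty$ if there is none. If the mean occupation as a function of energy is a Fermi--Dirac function, as found in Ref.~\onlinecite{Jansson}, then $\Teff$ is its temperature.

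The following scales will be used:
\begin{gather}
T_*=\max\left(T,\frac{Fa}{2}\right),\quad \phi=\frac{Fa}{2T_*},\quad s=\frac{\sigma}{T_*},\nonumber\\
\Delta=\left(\frac{T_*^3}{\gF a^3}\right)^{1/4},\quad \ell=\frac{a\Delta}{T_*},\quad w=\frac{\sigma^2}{\sigma+|\eF|}.
\end{gather}
Here $\Delta$ and $\ell$ are Mott's energy and length at the temperature $T_*$. The DOS varies on the scale $w$, since
\begin{equation}
\label{eq-gvar}
\left|\ln\frac{g(\eF+x)}{\gF}\right|\le\frac{|x|}{w}+\frac{x^2}{2w^2}.
\end{equation}
We call a sample \emph{large} if $L\ge10s^2\ell$. This includes the limit $L\to\infty$ taken before any other.

Throughout, we work in the variable-range regime
\begin{equation}
\label{eq-regime}
Na^3\le A,\qquad\phi\ge\phi_0,\qquad\Delta\le\delta w .
\end{equation}
The constants $A<\infty$ and $\phi_0>0$ are arbitrary. The number $\delta$ is sufficiently small, depending on them and on any fixed parameter named in a statement. The symbol $o(1)$ refers to $\delta\to0$, and ``const'' is a positive number independent of $\delta$ and $L$. At any fixed $c$, the regime (\ref{eq-regime}) is reached when $T$ and $F$ tend to zero at a fixed ratio.

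From $(\Delta/T_*)^4=\sqrt{2\pi}\,s\,\ee^{\eF^2/2\sigma^2}/Na^3$ and $\Delta/T_*\le\delta s$ we get $s\to\infty$ as $\delta\to0$, and
\begin{equation}
\label{eq-scales}
\const\,s^{1/4}\le\Delta/T_*\le s,\qquad|\eF|\le\sigma\sqrt{6\ln s}.
\end{equation}
The energy of a Fermi--Dirac distribution at fixed $c$ increases with its temperature $\theta$. By Eq.~(\ref{eq-gvar}), the Sommerfeld formula
\begin{equation}
\label{eq-somm}
U_\text{FD}(\theta)=\frac{\pi^2}{6}\gF\theta^2\,[1+o(1)]
\end{equation}
holds uniformly in $c$ when $\theta/w\to0$.

As in percolation treatments of non-Ohmic hopping,\cite{Shklovskii,Pollak} we separate fast hops from slow ones. Fix $0<\kappa\le1.3$ and put
\begin{equation}
D=\kappa\Delta,\qquad\xi=D/T_*,\qquad\rho=a\xi/2 ,
\end{equation}
so that $F\rho=\phi D$. We assume $L\ge2\ell$, which gives $L>2\rho$. A hop is \emph{fast} if $\Gamma_{ij}\ge\ee^{-\xi}$, that is, if
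\begin{equation}
\label{eq-fast}
r_{ij}\le\rho\quad\text{and}\quad E_{ij}\le T(\xi-2r_{ij}/a).
\end{equation}
Since $Fz_{ij}\le2T_*r_{ij}/a$, a fast hop raises neither the total energy nor the site energy by more than $D$. By Eq.~(\ref{eq-scales}), every power of $s$ is $\ee^{o(\xi)}$.

We use two facts about Poisson processes.\cite{Last} The first is the Mecke formula. The mean of a sum over $n$-tuples of distinct sites equals an integral, with weight $\prod g\,d^3r\,d\varepsilon$, over $n$ \emph{marked} sites added to an independent Poisson \emph{background}. The second is the Harris--FKG inequality. Call an event \emph{decreasing} if adding background sites can only destroy it. The probability that several decreasing events all occur is at least the product of their probabilities.

Let $g\le g_*$ at energies up to $\varepsilon_*$, where $\varepsilon_*=\infty$ is allowed. A \emph{background path} is a sequence of one or more fast hops that starts at a marked site and visits distinct background sites with energies at most $\varepsilon_*$. For $\lambda>0$ define
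\begin{equation}
\label{eq-m}
m=\frac{g_*}{\lambda}\int_{r\le\rho}\ee^{\lambda[Fz+T(\xi-2r/a)]}\,d^3r,\qquad\omega=g_*\rho^3D .
\end{equation}
Note that $\omega=(g_*/\gF)\kappa^4/8$. Unless stated otherwise we take $\lambda=1/D$, and then $m\le(4\pi\ee/3)\,\omega$. In all applications $\lambda D$ is fixed and $m\le m_0$ for a fixed $m_0<1$.

\begin{lemma}
\label{lem-path}
Consider background paths from a marked site of energy $\varepsilon_0$.

(a) For any real $x$, the probability that some path changes the site energy by at least $x$ is at most $\ee^{-\lambda x}m/(1-m)$. The same bound holds for the total energy, summed along the path.

(b) If $\varepsilon_0\le\sigma s$, the probability that some path has $n_0=\lceil s^2\rceil$ hops is at most $\ee^{-\const\,s^2}$.
\end{lemma}

\emph{Proof.} Give a path with $n$ hops and final energy $\varepsilon_n$ the weight $\ee^{\lambda(\varepsilon_n-\varepsilon_0)}$. Apply the Mecke formula and integrate over the sites, starting with the last. By Eq.~(\ref{eq-fast}), each integration gives a factor of at most $m$. The mean total weight is therefore at most $m^n$. Markov's inequality and summation over $n\ge1$ give (a). For the total energy, the term $Fz$ is absent from Eq.~(\ref{eq-m}), and by the symmetry $z\to-z$ this only lowers the integral.

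For (b), put $b=\ln(1/m_0)/2\lambda$. The mean number of paths with $n_0$ hops that end above $\varepsilon_0-n_0b$ is at most $m_0^{n_0/2}$. Since $n_0b\ge\const\,\sigma s\xi$, any other such path ends at an energy below $-\const\,\sigma s\xi$. The mean number of sites of such low energy within distance $n_0\rho$ is at most $s^\const\exp(-\const\,s^2\xi^2)$. $\square$

Let $S(j)$ be the set of all sites reachable from $j$ by fast hops, including $j$. Summing Eq.~(\ref{eq-balance}) over $S(j)$ shows that the flux into this set equals the flux out of it. Every outgoing hop is slow. Hence, for any $i\notin S(j)$,
\begin{equation}
\label{eq-cut}
\Gamma_{ij}q_{ij}\le\sum_{k\in S(j)}\sum_{l\ne k}\min\big(\ee^{-\xi},\ee^{-2r_{kl}/a}\big).
\end{equation}
This inequality is the key to all our bounds on the distribution. Its right-hand side does not contain the unknown occupations.

\begin{lemma}
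\label{lem-cut}
Fix $\eta>0$. Mark $n\le s^2$ sites within distance $s^2\rho$ of one another. Let their energies be at most $\min(\varepsilon_*-H,\sigma s)$, where $n\ee^{-\lambda H}=o(1)$. There is a decreasing event $\mathcal G$ of probability $1-o(1)$ on which the following hold.

(a) For every marked $j$, the sites of $S(j)$ have energies at most $\varepsilon_*$ and lie in a ball $B$ of radius $3s^2\rho$.

(b) If $i$ and $j$ are marked, $E_{ij}\le0$, $r_{ij}\le(1-\eta)\rho$ and $i\notin S(j)$, then $q_{ij}\le\ee^{-\eta\xi/2}$.
\end{lemma}

\emph{Proof.} Center $B$ at a marked site. Let $\mathcal G$ be the event that no background path ends above $\varepsilon_*-D$, that none has $n_0$ hops, and that
\begin{equation}
\label{eq-slow}
\sum_{k\in B}\sum_{l\ne k}\min\big(\ee^{-\xi},\ee^{-2r_{kl}/a}\big)\le\ee^{-(1-\eta/2)\xi}.
\end{equation}
This event is decreasing. By Lemma~\ref{lem-path}, the first two conditions fail with probability $o(1)$. The mean of the sum in Eq.~(\ref{eq-slow}) is at most $s^\const\ee^{-\xi}$, so the third also fails with probability $o(1)$.

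Every unmarked site of $S(j)$ is reached from some marked site through distinct background sites. On $\mathcal G$ such a route cannot exceed $\varepsilon_*$, because the preceding site would lie above $\varepsilon_*-D$. It is thus a background path and has fewer than $n_0$ hops. This proves (a). Part (b) follows from Eqs.~(\ref{eq-cut}) and (\ref{eq-slow}), since $\Gamma_{ij}\ge\ee^{-(1-\eta)\xi}$. $\square$

\section{Effective temperature for uncorrelated site energies}
\label{sec-gdm}

We begin with the width of the energy distribution.

\begin{theorem}
\label{th-width}
In the regime (\ref{eq-regime}), for every $L\ge2\ell$,
\begin{equation}
\label{eq-main}
\Teff\ge2\times10^{-3}\,\phi^2\left(\frac{T_*^3}{\gF a^3}\right)^{1/4}.
\end{equation}
In a large sample at $T=0$,
\begin{equation}
\label{eq-main0}
\Teff\ge0.034\,(F^3/\gF)^{1/4}.
\end{equation}
\end{theorem}

The mechanism is as follows. The field can place a site above the Fermi level downhill from a nearby site below it. If the hop between them is much faster than any exit downstream, the first site fills or the second empties. Either outcome costs an energy of order $F\rho$.

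\emph{Proof.} Fix a small $\eta>0$. Take $H=\sqrt{\Delta w}$ and $\varepsilon_*=\eF+D+H$. By Eq.~(\ref{eq-gvar}) we may take $g_*=\gF[1+o(1)]$. With $t=T/T_*$, define
\begin{equation}
Z(\mathbf r)=Fz-T\Big(\xi-\frac{2r}{a}\Big)=D\Big[\phi\frac z\rho-t\Big(1-\frac r\rho\Big)\Big].
\end{equation}
Call $(i,j)$ an \emph{inverted pair} if $\varepsilon_i=\eF-x$ and $\varepsilon_j=\eF+y$ with
\begin{equation}
x,y>0,\quad x+y<Z(\mathbf r_{ij}),\quad r_{ij}\le(1-\eta)\rho .
\end{equation}
Then $E_{ij}<0$, the reverse hop $j\to i$ is not fast, and $x+y<D$. Call the pair \emph{good} if $\mathcal G$ holds with $i$ and $j$ marked, if $i\notin S(j)$, and if neither site belongs to another inverted pair.

Suppose that $\mathcal G$ holds and $i\in S(j)$. Then a background path from $j$ ends one fast hop before $i$, at an energy of at least $\varepsilon_i-D\ge\varepsilon_j-2D$. By Lemma~\ref{lem-path}(a), this has probability at most $\ee^2m/(1-m)$. Each of the two sites has on average at most
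\[
g_*\int_{r\le\rho,\,z>0}Fz\,d^3r\le\frac\pi4\,\omega
\]
other partners. An inverted pair is therefore good with probability at least $P-o(1)$, where
\begin{equation}
\label{eq-P}
P=1-\frac{\ee^2m}{1-m}-\frac\pi2\,\omega .
\end{equation}

For a good pair, Lemma~\ref{lem-cut}(b) and Eq.~(\ref{eq-q}) give
\begin{equation}
v_i+v_j=1-p_i+p_j\ge1-\ee^{-\eta\xi/2}.
\end{equation}
The pair thus contributes at least $[1-o(1)]\min(x,y)$ to the sum in Eq.~(\ref{eq-U}). Good pairs are disjoint. The integral of $\min(x,y)$ over $x,y>0$, $x+y<Z$ is $Z_+^3/12$, where $Z_+=\max(Z,0)$. The Mecke formula then gives
\begin{equation}
\label{eq-Ubound}
U\ge[P-o(1)]\,\gF^2\int_{r\le(1-\eta)\rho}\frac{Z_+^3}{12}\,d^3r .
\end{equation}
As $\eta\to0$, the integral tends to $\rho^3D^3\Lambda$, uniformly in $\phi\ge\phi_0$. Integrating over angles first, we find
\begin{align}
\Lambda&=\frac{\pi}{24\phi}\int_0^1R\,[(\phi+t)R-t]_+^4\,dR\nonumber\\
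&=\frac{\pi\phi^4(5\phi+6t)}{720(\phi+t)^2}\ge\frac{11\pi}{2880}\,\phi^4 .
\end{align}
The last step uses $\max(\phi,t)=1$. Comparing Eq.~(\ref{eq-Ubound}) with Eq.~(\ref{eq-somm}), we obtain
\begin{equation}
\label{eq-Tbound}
\Teff\ge\kappa\Delta\sqrt{6P\omega\Lambda/\pi^2},
\end{equation}
up to a factor that can be made arbitrarily close to one.

Choose $\kappa=0.45$. Then $\omega\to0.005126$, $m<0.0584$ and $P>0.533$. The right-hand side of Eq.~(\ref{eq-Tbound}) exceeds $2.005\times10^{-3}\phi^2\Delta$, which proves Eq.~(\ref{eq-main}).

In a large sample the ball $B$ does not wrap around the cube, so the total energy $\varepsilon-Fz$ is single-valued in it. At $T=0$ no hop raises this energy. Thus $i\notin S(j)$ on $\mathcal G$, and the middle term of Eq.~(\ref{eq-P}) can be dropped. Choose $\kappa^4/8=0.32$ and $\lambda=2/D$. Equation~(\ref{eq-m}) gives
\[
m=\frac\pi4\,(2\cosh2-\sinh2)\,\omega<0.98 .
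\]
Now $P>0.497$, $\Lambda=\pi/144$ and $\kappa\Delta=(0.32F^3/\gF)^{1/4}$. The right-hand side of Eq.~(\ref{eq-Tbound}) exceeds $0.0345\,(F^3/\gF)^{1/4}$. $\square$

Theorem~\ref{th-width} has three consequences.

First, Eq.~(\ref{eq-law}) keeps $\Teff/T_*$ bounded for any $\beta>0$ and $\gamma$. By Eq.~(\ref{eq-main}), this ratio is at least $\const\,(\sigma/Na^3T_*)^{1/4}$, which diverges at low $T$ and $F$. No choice of $\beta$ and $\gamma$ can repair the law, even if they are allowed to depend on $c$ and $Na^3$.

Second, at $T=0$ neither the condition $\Delta\le\delta w$ nor the bound (\ref{eq-main0}) contains $a$. The effective temperature stays bounded away from zero as $a\to0$. The distribution in this regime is therefore not governed by $eFa$, as it would be under the equal-occupation assumption of Ref.~\onlinecite{Nenashev}.

Third, $\gF\simeq cN\sqrt{2\ln(1/c)}/\sigma$ at small $c$, so the bound grows as $c^{-1/4}$ up to a logarithm. For large $s$, the ratio $\Delta/w$ is small at $c=1/2$ and increases without limit as $c\to0$. At the concentration where $\Delta=\delta w$, with $\delta$ now fixed, Eq.~(\ref{eq-main}) gives $\Teff\ge\const\,w$. With Eq.~(\ref{eq-scales}) we obtain, for $L\to\infty$,
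\begin{equation}
\label{eq-sup}
\sup_c\Teff\ge\frac{\const\,\sigma}{\sqrt{\ln(\sigma/T_*)}} .
\end{equation}
A concentration-independent effective temperature would have to obey this bound. It could vanish at most logarithmically as $T,F\to0$, whereas Eq.~(\ref{eq-law}) vanishes linearly.

In Ref.~\onlinecite{Jansson}, $\Teff$ was extracted from the logarithmic slope of the occupation. One might hope that Eq.~(\ref{eq-law}) survives for this slope, far from the Fermi level. To test this, consider the density of carriers and holes beyond a distance $x$ from the Fermi level,
\begin{equation}
Q(x)=\frac1V\Big\langle\sum_{|\varepsilon_i-\eF|\ge x}v_i\Big\rangle .
\end{equation}

\begin{theorem}
\label{th-tail}
For every fixed $K$ there is a constant $C$ such that, in the regime (\ref{eq-regime}) and in a large sample,
\begin{equation}
Q(x)\ge\gF\Delta\,\ee^{-C(1+x/\Delta)}\quad\text{for }0\le x\le Kw .
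\end{equation}
\end{theorem}

\emph{Proof.} Take $\varepsilon_*=\eF+(K+2)w$, $g_*=\ee^{K+2}\gF$, $H=w$ and $\eta=\phi_0/8$. Fix $\kappa$ by $(4\pi\ee/3)\,\omega=1/10$. Put $u=\phi D/8$ and $n=\lceil x/u\rceil$.

A \emph{chain} consists of $2n+2$ sites, one in each window $\eF+[ku,(k+1)u)$ for $k=-n-1,\dots,n$. Its successive displacements must lie in the cap
\[
\Omega=\{r\le(1-\phi/8)\rho,\ z\ge(1-\phi/4)\rho\},
\]
whose volume is at least $\const\,\rho^3$. Each link $i\to j$ has
\[
E_{ij}\le-\phi D/2,\qquad T(\xi-2r_{ij}/a)\le\phi D/4 ,
\]
so its reverse is not fast. Chain sites that are not neighbors are more than $\rho$ apart. Since $n\le\const\,w/D$, Lemma~\ref{lem-cut} applies with the chain marked.

For each chain site $j$, let $\mathcal A_j$ be the event that both of the following hold:
\begin{enumerate}
\item No background path from $j$ changes the total energy by $-D$ or more.
\item No background site has the energy and displacement required of a predecessor or successor of $j$.
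\end{enumerate}
This event is decreasing. By Lemma~\ref{lem-path}(a), its probability is at least $1-\ee/9-2g_*u|\Omega|>1/2$. Call the chain good if $\mathcal G$ and all $\mathcal A_j$ hold. By the Harris--FKG inequality, this has probability at least $[1-o(1)]\,2^{-2n-2}$.

In a good chain, no site can be reached by fast hops from a later one. Otherwise some part of the route would lead from a chain site $j$ to an earlier chain site through one or more background sites only. This part stays in $B$, and so it raises the total energy. Removing its last hop leaves a background path with a change of at least $-D$, contrary to $\mathcal A_j$.

Lemma~\ref{lem-cut}(b) therefore applies to every link. By Eq.~(\ref{eq-q}), the two end sites satisfy
\[
v_\text{first}+v_\text{last}\ge1-(2n+1)\,\ee^{-\eta\xi/2}\ge1/2 .
\]
Both lie at least $x$ from the Fermi level. By condition 2, different good chains share no end site. Let $g_-\ge\const\,\gF$ be the minimum of $g$ on the windows. The Mecke formula gives
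\[
Q(x)\ge\tfrac14\,g_-u\,\big(g_-u|\Omega|\big)^{2n+1}\,2^{-2n-2}.
\]
Here $g_-u|\Omega|\ge\const$ and $n\le1+\const\,x/\Delta$, which proves the claim. $\square$

At fixed $c$, the range $x\le Kw$ covers any fixed part of the DOS. Over this whole range, an exponential fit to the mean tails has a temperature of at least order $\Delta$.

We now turn to the mobility $\mu=\mathcal J/cNF$, where
\begin{equation}
\mathcal J=\frac1V\Big\langle\sum_{i,j}\Gamma_{ij}q_{ij}z_{ij}\Big\rangle
\end{equation}
is the current density. We need an upper bound of the form predicted by Shklovskii.\cite{Shklovskii} We claim no novelty for this form and include a proof for completeness. It uses a test function built from clusters, an idea applied in the Ohmic case by Faggionato and Mathieu.\cite{FM}

\begin{theorem}
\label{th-current}
Let $\Delta_0$ be the value of $\Delta$ at $c=1/2$. In the regime (\ref{eq-regime}) and in a large sample,
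\begin{equation}
\mathcal J\le Na\exp\{-[0.45-o(1)]\,\Delta_0/T_*\}.
\end{equation}
\end{theorem}

\emph{Proof.} Define fast hops with $D=0.45\Delta_0$, and take $\varepsilon_*=\infty$ and $g_*=g(0)$. Then $m<0.06$. Let $\chi_i\ge0$ be the supremum of the total displacement along $z$ over all sequences of fast hops from $i$, including the empty one. If this exceeds $n_0\rho$, call $i$ exceptional and reset $\chi_i$ to $n_0\rho$.

For an exceptional site, stop a suitable sequence when it first leaves the ball of radius $n_0\rho$, and erase its loops. The result has at least $n_0$ hops. By Lemma~\ref{lem-path}(b) and the Gaussian bound on the event $\varepsilon_i>\sigma s$, a site is exceptional with probability at most $\ee^{-\const\,s^2}$.

By Eq.~(\ref{eq-balance}), $\mathcal J$ is unchanged if $z_{ij}$ is replaced by $z_{ij}+\chi_j-\chi_i$. This quantity is at most zero for a fast hop from a nonexceptional site. It is at most $\rho$ for any other fast hop, and at most $r_{ij}+n_0\rho$ for a slow hop.

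Use $q_{ij}\le1$. The slow hops contribute at most $Na\,s^\const\ee^{-\xi}$. The total rate out of a site has a bounded second moment. By the Cauchy--Schwarz inequality, the exceptional sites then contribute at most $Na\,s^\const\ee^{-\const\,s^2}$. Since $\xi\le s$, the claim follows. $\square$

For the balance equations, the Ohmic conductivity at temperature $\theta$ is that of the Miller--Abrahams resistor network. At fixed $c$ and low $\theta$ it is at least $\exp[-\const\,(\gF a^3\theta)^{-1/4}]$, which is the lower bound in Mott's law.\cite{AHL,FSS,Faggionato} Let $T_\mu$ be the lowest temperature at which the Ohmic mobility reaches the actual mobility $\mu(T,F)$. Theorem~\ref{th-current} gives $T_\mu\le\const\,T_*$. Together with Theorem~\ref{th-width}, this yields, at fixed $c$, $N$ and $a$,
\begin{equation}
\label{eq-two}
\frac{\Teff}{T_\mu}\ge\const\left(\frac{\sigma}{T_*}\right)^{1/4}\to\infty .
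\end{equation}
The distribution and the mobility are thus not described by one temperature.

Finally, we show that Eq.~(\ref{eq-main}), which is uniform in $L$, cannot be improved by more than a logarithm.

\begin{theorem}
\label{th-sharp}
Let $L=K\ell$ with fixed $K\ge2$, and let $\Delta\ln s\le\delta w$ in the regime (\ref{eq-regime}). If each sample contains as many carriers as it has sites below $\eF$, then $\Teff\le\const\,\Delta\ln s$.
\end{theorem}

\emph{Proof.} Take $\kappa=0.45$. Any two points of the cube can be joined by $n_1=\const$ steps of length at most $\rho/4$. Divide the cube into a bounded number of cells with diameter at most $\rho/8$ and volume at least $\const\,\rho^3$. Put $h=C_1\Delta\ln s$, $X=2n_1h$ and $\varepsilon_*=\eF+X+2h$.

We have $NV\le AK^3s^3$. For a large enough constant $C_1$, the following hold except with probability $s^{-12}$:
\begin{enumerate}
\item There are at most $s^4$ sites.
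\item Each cell contains a site in each window $\eF+[kh,(k+1)h)$ with $|k|\le2n_1$.
\item No site $l$ with $\varepsilon_l\le\eF+X$ can reach the energy $\varepsilon_l+h$ by fast hops.
\end{enumerate}
The first two statements are Poisson estimates. The third follows from Lemma~\ref{lem-path}(a), summed over $l$.

Consider a hop $k\to l$ with $r_{kl}\le\rho/2$, $\varepsilon_l\le\eF+X$ and $\varepsilon_k\ge\varepsilon_l+h$. It has $E_{kl}<0$ and $k\notin S(l)$, so Eq.~(\ref{eq-cut}) gives $q_{kl}\le s^8\ee^{-\xi/2}$.

Now let $\varepsilon_i>\eF>\varepsilon_j$, with at least one of the two energies at a distance $X$ or more from $\eF$. Join $i$ to $j$ by $n_1$ such hops, using every second window. By Eq.~(\ref{eq-q}), $q_{ij}\le n_1s^8\ee^{-\xi/2}$.

The number of holes below $\eF$ equals the number of carriers above it. For both dynamics this implies
\[
v_i^2\le\sum_{\varepsilon_j<\eF}q_{ij},\qquad v_j^2\le\sum_{\varepsilon_i>\eF}q_{ij}.
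\]
Hence $v\le\ee^{-\xi/5}$ on all sites at a distance $X$ or more from $\eF$.

The remaining sites contribute at most $[1+o(1)]\gF X^2$ to $U$. By the Cauchy--Schwarz inequality, the excluded samples contribute at most $\const\,N\sigma s^{-6}\sqrt{\ln s}$. This is negligible, because Eq.~(\ref{eq-scales}) gives $\gF X^2\ge\const\,N\sigma s^{-5}$. Equation~(\ref{eq-somm}) now gives $\Teff\le\const\,X$. $\square$

\section{Effective temperature for correlated site energies}
\label{sec-cdm}

Space-energy correlations\cite{Gartstein,Novikov} do not restore Eq.~(\ref{eq-law}). Let
\begin{equation}
\label{eq-cdm}
\varepsilon_i=\Phi(\mathbf r_i)+\zeta_i .
\end{equation}
Here $\Phi$ is any centered stationary Gaussian field on the periodic cube, independent of the site positions. The $\zeta_i$ are independent centered Gaussian variables with variance $\sigma_0^2$. The total variance is $\sigma^2$, so the DOS is still Eq.~(\ref{eq-dos}). The correlations may have any range, including a dipolar $1/r$ decay.

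\begin{theorem}
\label{th-cdm}
Fix $c$ and $\sigma_0/\sigma>0$. Equation~(\ref{eq-main}) and Theorems~\ref{th-tail} and \ref{th-current} hold for the energies (\ref{eq-cdm}), with modified positive constants that do not depend on the form or range of the correlations.
\end{theorem}

\emph{Proof.} Given $\Phi$, the sites form a Poisson process whose intensity is at most $g_*=N/\sigma_0\sqrt{2\pi}$ at all energies. Take $\varepsilon_*=\infty$, and choose $\kappa$ so that $\omega$ has the same value as in the corresponding proof above. The path counts, the bounds on competing partners and the Harris--FKG inequality then hold for every $\Phi$. Only two steps require averaging over $\Phi$.

The first is the weight of the marked sites. The covariance matrix of $n$ site energies has all eigenvalues at least $\sigma_0^2$ and, by Hadamard's inequality, determinant at most $\sigma^{2n}$. Their joint density is therefore at least
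\begin{equation}
(2\pi\sigma^2)^{-n/2}\exp\Big(-\sum_i\varepsilon_i^2/2\sigma_0^2\Big).
\end{equation}
In Theorems~\ref{th-width} and \ref{th-tail} the marked energies are $O(\sigma)$. Their weight thus changes by at most a constant factor per site.

The second is the estimate for very low sites in Lemma~\ref{lem-path}(b). Conditioning on the marked energies does not increase the variance of any other site energy. It shifts the mean by at most $(\sigma/\sigma_0)(\sum_i\varepsilon_i^2)^{1/2}$. This shift is $O(\sigma s)$ in Theorems~\ref{th-width} and \ref{th-tail}. It is also $O(\sigma s)$ in Theorem~\ref{th-current}, once the event $|\varepsilon_i|>\sigma s$ is discarded. It is negligible against the threshold $\const\,\sigma s\xi$, so the estimate is unchanged. $\square$

The independent component $\zeta_i$ is needed in this proof. The pure averaging prescription\cite{Gartstein} simulated in Ref.~\onlinecite{Jansson} has no such component and is not covered.

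\section{Conclusions}
\label{sec-concl}

For degenerate carriers in a Gaussian DOS, the energy distribution in the variable-range regime is broadened by at least a constant times Mott's energy $\Delta$. At $T=0$ this gives $k\Teff\ge0.034\,[(eF)^3/g(\eF)]^{1/4}$. The same scale limits the decay of the tails, and it bounds the broadening for a wide class of correlated energies as well. Equation~(\ref{eq-law}) therefore fails for every $\beta$ and $\gamma$. The largest effective temperature over all concentrations obeys Eq.~(\ref{eq-sup}), and the temperature of the distribution separates from that of the mobility according to Eq.~(\ref{eq-two}).

These results are asymptotic and their constants are small. They do not contradict the fits of Ref.~\onlinecite{Jansson}, made for $\sigma/kT\le10$, but they show that those fits cannot be extrapolated to low temperatures. They do not cover concentrations so low that $\Delta$ exceeds $\delta w$. Our upper bound on $\Teff$ applies only to samples a fixed number of hopping lengths across. Whether fluctuations of the local Fermi level over longer distances broaden the distribution further in an infinite sample remains open.

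\end{document}
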